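\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Fou}{{\mathcal F}}
\newcommand{\cC}{C_c^{\infty}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\g}{{\mathfrak g}}

\begin{document}

\title[The Gelfand pair $(\GL_{n+1}(F),\GL_n(F))$]
{The Gelfand property of $(\GL_{n+1}(F),\GL_n(F))$\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local field. Aizenbud, Gourevitch and Sayag proved that
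transposition fixes every bi-$\GL_n(F)$-invariant distribution on
$\GL_{n+1}(F)$, and deduced that $(\GL_{n+1}(F),\GL_n(F))$ is a
Gelfand pair.

We give a short, elementary proof that treats all local fields at once
and needs no growth condition on the distribution. Gaussian elimination
on one open set reduces the theorem to a statement about the plane
$F^2$, and an explicit integral settles that statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a local field, archimedean or not, of any characteristic,
and let $n\geq 1$. Put $G:=\GL_{n+1}(F)$, and regard $H:=\GL_n(F)$ as a
subgroup of $G$ through $h\mapsto \mathrm{diag}(h,1)$. The purpose of
this paper is to give a simple proof of the following theorem of
Aizenbud, Gourevitch and Sayag \cite{AGS}.

\begin{theorem*}[A]
If a distribution on $G$ is invariant under left and right translations
by $H$, then it is invariant under the transposition $g\mapsto g^t$.
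\end{theorem*}

Its interest lies in the following multiplicity one statement.

\begin{theorem*}[B]
Every irreducible admissible representation $(\pi,E)$ of $G$ satisfies
$$\dim \Hom_H(E,\C)\leq 1.$$
\end{theorem*}

A character of $H$ has the form $\chi_0\circ\det$. Applying Theorem B
to $\pi\otimes(\chi_0^{-1}\circ\det)$ therefore gives

\begin{corollary*}
For $(\pi,E)$ as above and any character $\chi$ of $H$, we have
$\dim\Hom_H(E,\chi)\leq 1$.
\end{corollary*}

For archimedean $F$, representations are smooth Fr\'echet
representations of moderate growth, and functionals on them are
continuous.

The proof of Theorem A rests on two observations.

First, the upper left $n\times n$ block of an element of $G$ has rank
at least $n-1$. This is exactly what is needed to diagonalize the block
by Gaussian elimination, since one never divides by the last pivot. So
a single coordinate chart meets every double coset, including those on
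which the block is singular. In this chart the problem becomes one about
$n$ copies of the action $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ of
$F^\times$ on $F^2$.

Second, on $F^2$ one can see directly why an invariant distribution
kills an antisymmetric test function. An average of that function is the
difference between a test function and one of its translates, and the
latter test function is given by a formula.

\subsection{Related results}

The closest work is \cite{AGS}; see also the account in
\cite[section 3.1]{Gou}. There Theorem A is derived from a statement
about the space of all matrices, which we neither use nor reprove. That
space is stratified by the rank of the block. The strata are treated by
Frobenius reciprocity, and the plane by a second stratification and a
homogeneity argument. For archimedean $F$ one must also control the
symmetric powers of the conormal bundles of all the strata. This uses the
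theory of Schwartz functions on Nash manifolds and a theorem that passes
from Schwartz distributions to arbitrary ones. None of these tools is
needed here. Our proof of Theorem A uses only the first properties of
distributions and the Fourier transform of Schwartz functions.

Several ingredients come from earlier work. The statement of the key
lemma (Lemma \ref{key}) and the idea of using only the diagonal torus are
in \cite[sections 3.3 and 5.2]{AGS}, where the non-archimedean case of
the lemma is attributed to Rallis and Schiffmann \cite{RS}. For tempered
distributions the lemma also follows from the density of regular orbital
integrals, for which see \cite[section 2]{Sak}. Cutting off by a function
of the determinant is a device of Bernstein \cite{Ber}, also used in
\cite{AGS}. The partial Fourier transform that turns the action on $F^2$
into homotheties is familiar from the Weil representation, and appears in
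this context in \cite{RS}. The contribution of the present paper is the
reduction by one chart, together with the direct proof of the key lemma.

Theorem B is now also a special case of the bound
$\dim\Hom_H(\pi,\sigma)\leq 1$ for all irreducible admissible
representations $\sigma$ of $H$. This is proved in \cite{AGRS} for
$p$-adic fields, in \cite{AG} and \cite{SZ2} for archimedean fields, and
in \cite{AAG} in positive characteristic. Those theorems are considerably
harder, and we make no use of them.

\subsection{Content of the paper}

Section \ref{repth} recalls how Theorem B follows from Theorem A. This
deduction is not new, and the rest of the paper does not depend on it.
Section \ref{Prel} fixes notation and lists three basic facts on
distributions. Section \ref{proofs} contains the whole proof of
Theorem A.

\section{Gelfand pairs and invariant distributions}\label{repth}

We follow the method of Gelfand and Kazhdan \cite{GK}. For its
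archimedean versions see \cite{Sha}, \cite[section 2]{AGS} and
\cite{SZ1}.

\subsection{Facts from representation theory}

Let $(\pi,E)$ be an irreducible admissible representation of $G$, let
$E^*$ be its dual space, and let $(\widetilde\pi,\widetilde E)$ be its
smooth contragredient. Fix a maximal compact subgroup $K\subset G$, and
let $E_K\subset E$ be the dense subspace of $K$-finite vectors. The word
\emph{module} will mean $(\g,K)$-module if $F$ is archimedean, and smooth
$G$-module otherwise; in the latter case $E_K=E$ and topologies are to be
ignored. We use three standard facts.

\begin{itemize}
\item[(R1)] The module $E_K$ is irreducible, and its endomorphisms are
scalars (see \cite{BZ}, \cite{Wal}).
\item[(R2)] For $\ell\in E^*$, the map $f\mapsto \ell\circ\pi(f)$ sends
$\cC(G)$ continuously into $\widetilde E$. This is clear for
non-archimedean $F$; for archimedean $F$ see \cite[section 3]{SZ1}.
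\item[(R3)] $\widetilde\pi$ is isomorphic to $g\mapsto\pi((g^t)^{-1})$.
\end{itemize}

For non-archimedean $F$, (R3) is a theorem of Gelfand and Kazhdan
\cite[Theorem 7.3]{BZ}. For archimedean $F$ we recall the argument of
\cite{AGS}. By Harish-Chandra's regularity theorem the character
$\Theta$ of $\pi$ is a locally integrable class function. Since $g$ is
conjugate to $g^t$, the characters $\Theta(g^{-1})$ and
$\Theta((g^t)^{-1})$ of the two representations agree. An irreducible
admissible representation is determined by its character
\cite[chapters 8 and 11]{Wal}, and (R3) follows.

\subsection{Proof that Theorem A implies Theorem B}

By (R3) we can identify $\widetilde E$ with $E$ through a non-degenerate
continuous bilinear form satisfying
$\langle\pi(g)v,w\rangle=\langle v,\pi(g^t)w\rangle$. Write
$f^t(g):=f(g^t)$. For $f\in\cC(G)$ and $\ell\in E^*$, (R2) lets us define
$f\ell\in E$ by
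$$\langle f\ell,w\rangle=\ell(\pi(f^t)w),\qquad w\in E.$$
The map $f\mapsto f\ell$ is continuous and intertwines left translation
with $\pi$. Using an approximate identity, we see that it vanishes only
if $\ell=0$. If $\ell$ is $H$-invariant, then $f\ell$ does not change
when $f$ is translated on the right by $H$.

Let $\ell,m\in\Hom_H(E,\C)$ with $\ell\neq0$. The distribution
$D(f):=\ell(fm)$ is bi-$H$-invariant, and
$D(f_1^t*f_2)=\langle f_1\ell,f_2m\rangle$. Since
$(f_1^t*f_2)^t=f_2^t*f_1$, Theorem A gives
\begin{equation}\label{sym}
\langle f_1\ell,f_2m\rangle=\langle f_2\ell,f_1m\rangle .
\end{equation}
Let $M\subset\cC(G)$ be the dense subspace of left $K$-finite functions.
Then $M\ell$ is a non-zero submodule of $E_K$, so it equals $E_K$. Hence
(\ref{sym}) shows that $f_1\ell=0$ implies $f_1m=0$. Thus
$f\ell\mapsto fm$, for $f\in M$, is a well defined endomorphism of the
module $E_K$. By (R1) it is a scalar $c$. So $f(m-c\ell)=0$ for all
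$f\in M$, and therefore $m=c\ell$. \qed

\section{Preliminaries on distributions}\label{Prel}

\subsection{Notations}

The spaces below are open subsets of finite dimensional $F$-vector
spaces. For such a space $X$, let $\cC(X)$ be the space of compactly
supported smooth functions, where smooth means locally constant if $F$ is
non-archimedean. The space $\cD(X)$ of distributions is its dual:
continuous if $F$ is archimedean, algebraic otherwise. We write
$\Sc(F^2)$ for the Schwartz space, which is $\cC(F^2)$ for
non-archimedean $F$.

Fix a non-trivial unitary additive character $\psi$ of $F$, and let $dx$
be the self-dual Haar measure. Normalize the absolute value by
$d(\lambda x)=|\lambda|\,dx$, and put
$d^\times\lambda:=d\lambda/|\lambda|$.

\subsection{Basic tools}

We need only the following textbook facts.

\begin{itemize}
\item[(D1)] A distribution that vanishes on each member of an open cover
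is zero.
\item[(D2)] A distribution on $X_1\times\dots\times X_r$ is determined by
its values on the products $f_1\otimes\dots\otimes f_r$ with
$f_i\in\cC(X_i)$.
\item[(D3)] Let $N$ be a Lie group or an $l$-group, with right Haar
measure $dn$. A distribution on $N\times X$ that is invariant under right
translations by $N$ equals $dn\otimes\eta$ for a unique $\eta\in\cD(X)$.
\end{itemize}

Fact (D3) follows from (D2), because every right invariant distribution
on $N$ is a multiple of $dn$.

\section{Proof of Theorem A}\label{proofs}

\subsection{Gaussian elimination}

\begin{notation}
Let $T\subset H$ be the diagonal torus, and let $U\subset H$ be the group
of upper triangular unipotent matrices. Let $S$ be the set of all
matrices
$$s=\begin{pmatrix} d & x\\ y^t & c\end{pmatrix},\qquad
d=\mathrm{diag}(d_1,\dots,d_n),\quad d_1\cdots d_{n-1}\neq0,\quad
x,y\in F^n,\quad c\in F,$$
and put $S^0:=S\cap G$. Note that $d_n$ may vanish. Let $\Omega\subset G$
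be the open set on which the upper left minors of orders $1,\dots,n-1$
are non-zero. The sets $S$, $S^0$ and $\Omega$ are stable under
transposition and under conjugation by $T$.
\end{notation}

\begin{lemma}\label{Gauss}
$ $\\
(i) $H\Omega H=G$.\\
(ii) The map $(u,s,w)\mapsto u^tsw$ is a homeomorphism
$U\times S^0\times U\to\Omega$. For archimedean $F$ it is a
diffeomorphism.
\end{lemma}

\begin{proof}
Let $A$ be the upper left $n\times n$ block of $g\in G$.

(i) Deleting a row and a column lowers the rank by at most $2$, so $A$
has rank at least $n-1$. Hence there are $h_1,h_2\in H$ with
$h_1Ah_2=\mathrm{diag}(1,\dots,1,\varepsilon)$, where
$\varepsilon\in\{0,1\}$. Then $h_1gh_2\in\Omega$.

(ii) The matrices $s$ and $u^tsw$ have the same upper left minors, so the
map lands in $\Omega$. Conversely, let $g\in\Omega$. Apply the identity
$$\begin{pmatrix}\alpha& e^t\\ b& B\end{pmatrix}=
\begin{pmatrix}1&0\\ b/\alpha& I\end{pmatrix}
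\begin{pmatrix}\alpha&0\\ 0& B-be^t/\alpha\end{pmatrix}
\begin{pmatrix}1& e^t/\alpha\\ 0& I\end{pmatrix},\qquad \alpha\in F^\times,$$
to $A$, then to $B-be^t/\alpha$, and so on, $n-1$ times in all. The
pivots $\alpha$ are the ratios of consecutive upper left minors of orders
$0,1,\dots,n-1$, so they are non-zero. We obtain $A=u^tdw$ with
$u,w\in U$ and $d$ diagonal. This factorization is unique, because at
each step the first row and column determine the factors in the identity.
It follows that $s:=(u^t)^{-1}gw^{-1}$ lies in $S^0$, and that $(u,s,w)$
is the only preimage of $g$. Its entries are rational functions of $g$
whose denominators do not vanish on $\Omega$.
\end{proof}

\subsection{Reduction to the plane}

All the analysis is contained in the next lemma, which is proved in
subsection \ref{ProofKey}.

\begin{lemma}[Key Lemma]\label{key}
If $\xi\in\cD(F^2)$ is invariant under
$(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ for all $\lambda\in F^\times$,
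then $\xi$ is invariant under $(x,y)\mapsto(y,x)$.
\end{lemma}

\begin{corollary}\label{slice}
If $\eta\in\cD(S^0)$ is invariant under conjugation by $T$, then $\eta$
is invariant under transposition.
\end{corollary}

\begin{proof}
We first prove this with $S$ in place of $S^0$. Write
$S=Z\times(F^2)^n$, where $Z$ carries the coordinates $(d,c)$ and the
$i$-th plane carries $(x_i,y_i)$. The $i$-th factor of $T$ acts on the
$i$-th plane as in the key lemma, and fixes all other coordinates. Fix
test functions on all the factors of $S$ except this plane. The key lemma
applies to the resulting distribution on $F^2$. By (D2), a $T$-invariant
distribution on $S$ is therefore invariant under
$x_i\leftrightarrow y_i$. The product of these $n$ exchanges is the
transposition.

Now let $\eta\in\cD(S^0)$ be $T$-invariant, and let $f\in\cC(S^0)$.
Choose $\beta\in\cC(F^\times)$ equal to $1$ on
$\det(\operatorname{Supp}f)$. The formula
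$\eta'(\phi):=\eta((\beta\circ\det)\,\phi)$ defines a $T$-invariant
distribution on $S$. Hence $\eta(f)=\eta'(f)=\eta'(f^t)=\eta(f^t)$, where
$f^t(s):=f(s^t)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\xi\in\cD(G)$ be bi-$H$-invariant. We use the coordinates $(u,s,w)$
on $\Omega$ given by Lemma \ref{Gauss}(ii). The maps
$g\mapsto u_1^tgw_1$, for $u_1,w_1\in U$, become
$(u,s,w)\mapsto(uu_1,s,ww_1)$. So by (D3),
$$\xi|_\Omega=du\otimes\eta\otimes dw$$
for a unique $\eta\in\cD(S^0)$, where $du$ and $dw$ denote the same Haar
measure on $U$.

Conjugation by $\tau\in T$ becomes
$$(u,s,w)\mapsto(\tau^{-1}u\tau,\ \tau s\tau^{-1},\ \tau w\tau^{-1}).$$
The two automorphisms of $U$ that occur here are inverse to each other,
so together they preserve $du\otimes dw$. Thus $\eta$ is $T$-invariant,
and by Corollary \ref{slice} it is invariant under transposition.

Transposition on $\Omega$ becomes $(u,s,w)\mapsto(w,s^t,u)$, so it fixes
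$du\otimes\eta\otimes dw$. Hence $\xi-\xi^t$ vanishes on $\Omega$, where
$\xi^t$ is the transpose of $\xi$. Since $\xi-\xi^t$ is
bi-$H$-invariant, it vanishes on every translate $h_1\Omega h_2$ with
$h_1,h_2\in H$. These translates cover $G$ by Lemma \ref{Gauss}(i), so
$\xi=\xi^t$ by (D1).
\end{proof}

\subsection{Proof of the key lemma}\label{ProofKey}

For a function $f$ on $F^2$ write
$f_\lambda(x,y):=f(\lambda x,\lambda^{-1}y)$. Let $f\in\cC(F^2)$ satisfy
$f(y,x)=-f(x,y)$. We must show that $\xi(f)=0$.

Fix $a\in F^\times$ with $|a|<1$, and put
$$C:=\{\lambda\in F: |a|<|\lambda|\leq1\},\qquad
p:=\int_C f_\lambda\,d^\times\lambda\ \in\cC(F^2).$$
Since $C$ is relatively compact in $F^\times$, we have
$\xi(p)=\mathrm{vol}(C)\,\xi(f)$, and $\mathrm{vol}(C)>0$. So it is
enough to find $q\in\cC(F^2)$ such that
\begin{equation}\label{cob}
p=q-q_a,
\end{equation}
for then $\xi(p)=0$ by invariance.

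We use the Fourier transform in the second variable,
$$\Fou\phi(x,z):=\int_F\phi(x,y)\psi(yz)\,dy.$$
It is an automorphism of $\Sc(F^2)$, and
\begin{equation}\label{hom}
\Fou(\phi_\lambda)(v)=|\lambda|\,\Fou\phi(\lambda v),\qquad v\in F^2.
\end{equation}
Put $\Phi:=\Fou f$.

\medskip
\emph{Step 1. For every $v\neq0$ we have
$\int_F\Phi(\lambda v)\,d\lambda=0$.}

After rescaling, either $v=(1,z)$ or $v=(0,1)$. In the first case the
integral equals
$$\iint_{F^2} f(\lambda,y)\,\psi(z\lambda y)\,dy\,d\lambda,$$
which vanishes because the integrand is antisymmetric in $(\lambda,y)$.
In the second case it equals $f(0,0)=0$, by Fourier inversion.

\medskip
\emph{Step 2. Equation (\ref{cob}) has a solution $q\in\Sc(F^2)$.}

Define
$$\Psi(v):=\int_{|\lambda|\leq1}\Phi(\lambda v)\,d\lambda.$$
This function is smooth on all of $F^2$. By Step 1 it is also given by
$$\Psi(v)=-\int_{|\lambda|>1}\Phi(\lambda v)\,d\lambda\qquad(v\neq0),$$
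which shows that $\Psi\in\Sc(F^2)$. Indeed, if $F$ is non-archimedean,
$\Psi$ vanishes outside any ball around $0$ that contains the support of
$\Phi$. If $F$ is archimedean, let $\|\cdot\|$ denote the Euclidean norms
on $F$ and $F^2$. For a partial derivative $\partial$ of order $r$, any
$N>r+2$, and $\|v\|\geq1$, the derivative $\partial\Psi(v)$ is bounded by
a constant multiple of
$$\int_{|\lambda|>1}\|\lambda\|^{r}\,\|\lambda v\|^{-N}\,d\lambda
=\mathrm{const}\cdot\|v\|^{-N}.$$

Put $q:=\Fou^{-1}\Psi$. Using (\ref{hom}) twice, we get
$$\Fou(q-q_a)(v)=\Psi(v)-|a|\,\Psi(av)=\int_C\Phi(\lambda v)\,d\lambda
=\Fou p(v).$$
This proves (\ref{cob}).

\medskip
\emph{Step 3. The function $q$ has compact support.}

Choose $R>0$ such that $p(x,y)=0$ whenever $|x|>R$ or $|y|>R$. If
$|y|>R$, repeated use of (\ref{cob}) gives
$$q(x,y)=q(a^jx,a^{-j}y)\qquad\text{for all } j\geq0.$$
The right hand side tends to $0$ as $j\to\infty$, because $q$ is a
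Schwartz function. So $q(x,y)=0$. In the same way, if $|x|>R$ then
$q(x,y)=q(a^{-j}x,a^jy)$ for all $j\geq0$, and again $q(x,y)=0$.

Thus $q\in\cC(F^2)$. This proves the key lemma, and with it Theorems A
and B. \qed

\end{document}
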